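# Generators of Gaudin Bethe algebras for all simple Lie algebras, and Wilson's formula in all classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin, Tarasov and Varchenko proved that the quadratic Gaudin Hamiltonians generate the Bethe algebra of a tensor power of the vector representation of $\mathfrak{gl}_N$. They expressed the higher Hamiltonians by Wilson's formula for a Baker–Akhiezer function. We find all irreducible modules over all simple Lie algebras for which this generation theorem holds. We extend the formula to mixed tensors of $\mathfrak{gl}_N$ and to $\mathfrak{so}_N$ and $\mathfrak{sp}_N$. For arbitrary irreducible modules we determine which higher Hamiltonians are needed, with a closed answer in the classical types.

## 1. Setting and previous results

Let $\mathfrak g$ be a complex simple Lie algebra or $\mathfrak{gl}_N$ with $N\ge2$. Let $r$ be its rank and $\mathfrak h$ a Cartan subalgebra. Fix a nondegenerate invariant form and an orthonormal basis $x_i$. Let $M=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$ be a product of finite-dimensional irreducible modules. Let $z_1,\dots,z_n\in\mathbb C$ be distinct and let $K\in\mathfrak g$. The Gaudin Hamiltonians are
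$$H_a=K^{(a)}+\sum_{b\ne a}\sum_i\frac{x_i^{(a)}x_i^{(b)}}{z_a-z_b}.$$

### The Bethe algebra

We recall standard material from [FF, FFTL, Mo, MM]. The Feigin–Frenkel centre $\mathfrak z\subset U(t^{-1}\mathfrak g[t^{-1}])^{\mathfrak g}$ is a free commutative differential algebra on homogeneous generators $S_1,\dots,S_r$. Their degrees $k_1,\dots,k_r$ are those of the basic invariants of $\mathfrak g$, where $x[-k]=x\otimes t^{-k}$ has degree $k$.

Put $x(u)=(K,x)+\sum_a x^{(a)}/(u-z_a)$. The anti-homomorphism $x[-k-1]\mapsto\partial_u^kx(u)/k!$ sends $S\in\mathfrak z$ to an $\operatorname{End}M$-valued rational function $S(u)$. Write
$$S_j(u)=S_j(\infty)+\sum_{a=1}^n\sum_{d=0}^{k_j-1}S^{(a)}_{j,d}\,(u-z_a)^{d-k_j}.$$
The operators $S_j(\infty)$ and $S^{(a)}_{j,0}$ are scalars. The **Bethe algebra** $\mathcal B\subset\operatorname{End}M$ is the commutative unital algebra generated by the $S^{(a)}_{j,d}$ with
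$$(j,d)\in\Delta=\{(j,d):1\le d<k_j\}.$$
For $S=\frac12\sum x_i[-1]^2$, the residue of $S(u)$ at $z_a$ is $H_a$. Let $\mathcal H\subset\mathcal B$ be the unital subalgebra generated by $H_1,\dots,H_n$.

The Harish-Chandra map embeds $\mathfrak z$ in $U(t^{-1}\mathfrak h[t^{-1}])$. So each $S\in\mathfrak z$ is determined by a differential polynomial $S[\chi]$ in an $\mathfrak h^*$-valued function $\chi$. The normalization is that $S(u)$ acts on the product of highest vectors by $S[K+\sum_a\lambda_a/(u-z_a)]$ when $K\in\mathfrak h$.

### Classical types

Let $V=\mathbb C^N$ be the vector representation. Use the form $\operatorname{tr}_V(xy)$ for $\mathfrak{gl}_N$ and $\frac12\operatorname{tr}_V(xy)$ otherwise, so that the standard coordinates $\chi_i$ are orthonormal. Let $*$ be the formal adjoint, with $\partial^*=-\partial$. Put
$$A=(\partial-\chi_1)\cdots(\partial-\chi_r),\qquad \bar A=(\partial+\chi_r)\cdots(\partial+\chi_1)=(-1)^rA^*.$$
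The **universal operator** $\mathcal D=\partial^m+\sum_{i\ge1}B_i\partial^{m-i}$ has coefficients $B_i\in\mathfrak z$. It is defined by the following table, which also fixes our generators [DS, Mo, MM].

| Type | $\mathfrak g$ | $\mathcal D[\chi]$ | $m$ | $S_1,\dots,S_r$ |
|---|---|---|---|---|
| A | $\mathfrak{gl}_r$ | $A$ | $r$ | $B_1,\dots,B_r$ |
| B | $\mathfrak{so}_{2r+1}$ | $A\bar A$ | $2r$ | $B_2,B_4,\dots,B_{2r}$ |
| C | $\mathfrak{sp}_{2r}$ | $A\,\partial\,\bar A$ | $2r+1$ | $B_2,B_4,\dots,B_{2r}$ |
| D | $\mathfrak{so}_{2r}$ | $A\,\partial^{-1}\bar A$ | $2r-1$ | $B_2,\dots,B_{2r-2},P$ |

In type A, $\mathcal D$ acts on $M$ as the row determinant used in [MTV1]. In the other types $\mathcal D^*=(-1)^m\mathcal D$.

In type D, $P[\chi]=A(1)$, and $P$ is a nonzero multiple of the Pfaffian Segal–Sugawara vector [MM, §3.2]. Writing $A=A_1\partial+P[\chi]$ gives
$$\mathcal D=\mathcal D_++(-1)^rP\,\partial^{-1}P,\tag{1}$$
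where $\mathcal D_+$ is a differential operator.

### Previous results

The main theorem of [MTV1] says that $\mathcal B=\mathcal H$ for $\mathfrak g=\mathfrak{gl}_N$, $M=V^{\otimes n}$ and diagonal $K$. It also gives formula (2) below in that case. Later work gave a version in the group algebra of the symmetric group [MTV2], a KP tau-function interpretation [ALTZ], and universal Plücker coordinates [KP]. These all concern tensor powers of $V$ in type A.

In types B and C, Lu, Mukhin and Varchenko [LMV] proved that the $H_a$ have simple spectrum on the singular vectors of $V_\lambda\otimes V^{\otimes n}$ for $K=0$ and *generic* $z$. This gives generation for those parameters.

For arbitrary $\mathfrak g$ and $M$, Feigin, Frenkel and Rybnikov [FFR] (regular $K$) and Rybnikov [Ry] ($K=0$) described $\mathcal B$ by monodromy-free opers. That description uses all the higher Hamiltonians as generators. For $n=1$, Hausel [Ha] studies these algebras as $K$ varies and gives small presentations in examples.

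## 2. New results

Call $V_\lambda$ **principal** if it is irreducible under a principal $\mathfrak{sl}_2$-subalgebra. The nontrivial principal modules of simple Lie algebras are known [Ka, Theorem 11.6]:

- all nontrivial irreducible $\mathfrak{sl}_2$-modules;
- $V$ and $V^*$ for $\mathfrak{sl}_N$;
- $V$ for $\mathfrak{so}_{2r+1}$ and $\mathfrak{sp}_{2r}$;
- the $7$-dimensional module of $G_2$.

**Theorem A.** *If all $V_{\lambda_a}$ are principal, then $\mathcal B=\mathcal H$ for all distinct $z_a$ and all $K\in\mathfrak g$. The monomials $H_1^{i_1}\cdots H_n^{i_n}$ with $0\le i_a<\dim V_{\lambda_a}$ span $\mathcal B$, and they form a basis if $K$ is regular.*

*Conversely, if $V_\lambda$ is not principal, then $\mathcal B\neq\mathcal H$ for $M=V_\lambda$ and some regular $K\in\mathfrak h$.*

By [Ry], $\mathcal B$ has simple spectrum on singular vectors when $K=0$ and $z$ is real. So for principal modules the quadratic Hamiltonians alone have simple spectrum there, for *every* choice of distinct real $z_a$.

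### The explicit formula

For $I\subset\{1,\dots,n\}$ define $I\times I$ matrices $Z_I=\operatorname{diag}(z_a)$ and $Q_I$, where
$$(Q_I)_{aa}=h_a,\qquad (Q_I)_{ab}=(z_b-z_a)^{-1}\quad(a\ne b).$$
Wilson's function [Wi] is
$$\psi_I(u,x)=\det\bigl(1-(u-Z_I)^{-1}(x-Q_I)^{-1}\bigr).$$
Expand it in $x^{-1}$ and replace $x$ by $\partial=\partial_u$, written on the right. This gives a pseudodifferential operator $\Psi_I(h)$. Put $\Psi_\varnothing=1$ and $R(x)=x^{m-N}\det_V(x-K)$.

**Theorem B.** *In type A, let $\{1,\dots,n\}=I\sqcup J$, and let the $a$-th factor of $M$ be $V$ for $a\in I$ and $V^*$ for $a\in J$. In types B, C, D, let $M=V^{\otimes n}$ and $I=J=\{1,\dots,n\}$.*

1. *For all distinct $z_a$ and all $K\in\mathfrak g$, the universal operator on $M$ is*
$$\mathcal D=\Psi_I(H)\;R(\partial)\;\Psi_J(H)^*.\tag{2}$$
2. *In types A, B, C, let $\mathcal I\subset\mathbb C[h_1,\dots,h_n]$ be generated by the Laurent coefficients, at the points $z_a$, of the coefficients of negative powers of $\partial$ in $\Psi_I(h)R(\partial)\Psi_J(h)^*$. For regular $K$ we have $\mathcal B\cong\mathbb C[h]/\mathcal I$. For every $K$, the joint spectrum of the $H_a$ is the set of $h\in\mathbb C^n$ for which this product is a differential operator.*
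3. *In type D with $K$ semisimple, $\mathcal B\ne\mathcal H$ if and only if $0<\dim\ker K\le2n$.*

The formula of [MTV1] is the case $J=\varnothing$ of (2). The same Calogero–Moser matrix serves in every classical type and every rank.

### Arbitrary modules

Call $\Gamma\subset\Delta$ **sufficient for $\lambda$** if the operators $S^{(a)}_{j,d}$, with $(j,d)\in\Gamma$ and $1\le a\le n$, generate the Bethe algebra of $V_\lambda^{\otimes n}$ for all $n$, $z$ and $K\in\mathfrak g$.

Let $\varepsilon^2=0$. For $d\ge1$ define a linear map $L_d:\mathfrak h^*\to\mathbb C^r$ by
$$S_j[\lambda/t+\varepsilon\,\xi\, t^{d-1}]=S_j[\lambda/t]+\varepsilon\,L_d(\xi)_j\,t^{d-k_j}.$$
Put $W_d=\operatorname{im}L_d$ and
$$T_d=\{w\in W_d:\ w_j=0\text{ whenever }k_j\le d\}.$$

**Theorem C.** *Let $\mathfrak g$ be simple or $\mathfrak{gl}_N$.*

1. *$\Gamma$ is sufficient for $\lambda$ if and only if, for each $d$, the coordinates $w_j$ with $(j,d)\in\Gamma$ span $T_d^*$. So the smallest size of a sufficient set is $\sum_d\dim T_d$.*
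2. *If $\Gamma_a$ is sufficient for $\lambda_a$ for each $a$, then the $S^{(a)}_{j,d}$ with $(j,d)\in\Gamma_a$ generate the Bethe algebra of $M=\bigotimes V_{\lambda_a}$ for all $z$ and $K$. There are $\dim M$ monomials in them, chosen independently of $z$ and $K$, which span $\mathcal B$ and form a basis for regular $K$.*

In the classical types put $l=\lambda+\rho=(l_1,\dots,l_r)$ and
$$c_d=\#\{\alpha>0:\langle\lambda+\rho,\alpha^\vee\rangle=d\}.$$

**Theorem D.** *In the classical types the following rule gives a sufficient set of the smallest size. For each $d$, list the pairs $(j,d)\in\Delta$ in order of increasing $j$ and delete the last $c_d$ of them, or all of them if there are fewer.*

*The only exception is type D with $l_r=0$. There put $\delta=1$ if $d\in\{l_1,\dots,l_{r-1}\}$, and $\delta=0$ otherwise. Delete the last $c_d-\delta$ pairs with $j<r$, and delete $(r,d)$, if present, exactly when $\delta=1$.*

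For example, the rule keeps the following operators at a site $z_a$.

| Module at $z_a$ | Operators kept |
|---|---|
| $S^kV$ for $\mathfrak{gl}_N$ | residues of $B_2,\dots,B_{\min(k+1,N)}$ |
| $\Lambda^kV$ for $\mathfrak{gl}_N$ | residues of $B_2,\dots,B_{\min(k,N-k)+1}$ |
| $\mathfrak{sl}_N$ for $\mathfrak{gl}_N$, $N\ge3$ | residue of $B_2$ and double-pole coefficient of $B_3$ |
| spin module of $\mathfrak{so}_{2r+1}$ | residues of $B_{2j}$ with $2j\le r+1$ |

The necessity statements in Theorems A, C and D concern generation for all $n,z,K$ at once. A particular tensor product may need fewer generators.

**Sources of the methods.** Degeneration to a principal nilpotent comes from [FFR], and [Ha] works over the Kostant slice for one site. Pseudodifferential operators without monodromy appear in the Gaudin model in [FRU]. To my knowledge Theorems A–D are new, apart from the special cases credited above.

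## 3. Facts about opers

Let $(e,2\rho^\vee,f)$ be the standard principal $\mathfrak{sl}_2$-triple in $\mathfrak g$. Let $\mathcal A_\lambda$ be the Bethe algebra for $n=1$, $M=V_\lambda$ and $K=f$. Let $v_\lambda$ be the highest vector.

Let $C$ be a commutative $\mathbb C$-algebra. The Feigin–Frenkel theorem identifies tuples $(S_j(t))\in C((t))^r$ with $C$-valued opers for the Langlands dual group ${}^LG$. The tuple $(S_j[\chi])$ corresponds to the connection $\partial_t+\sum_i\check f_i-\chi$, where the $\check f_i$ are the negative Chevalley generators of ${}^L\mathfrak g$.

Call an oper **$\lambda$-regular** if it has a representative
$$\partial_t+\sum_i t^{\langle\lambda,\alpha_i^\vee\rangle}\check f_i+\mathbf v(t),\qquad \mathbf v\in{}^L\mathfrak b\otimes C[[t]].\tag{3}$$
These are the monodromy-free opers with residue determined by $\lambda$. We use three published facts.

**(O1)** ([FG, §2.9]; [FFR, §2.3].) An oper is $\lambda$-regular exactly when it has the form
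$$S_j(t)=S_j[\lambda/t]+\sum_{d\ge1}s_{j,d}\,t^{d-k_j}$$
and certain polynomials $F_\alpha(s)$, indexed by the positive roots, vanish. If $s_{j,d}$ has weight $d$, then $F_\alpha$ is homogeneous of weight $\langle\lambda+\rho,\alpha^\vee\rangle$.

**(O2)** ([FFTL, Theorem 5.7]; [FFR, §§2.3, 3.2].) The $\mathcal B$-valued oper $(S_j(z_a+t))$ is $\lambda_a$-regular. By (O1) this is a set of polynomial identities in $K$, so the case of regular $K$ implies the general case.

**(O3)** ([FFR, Theorem B].) We have $\mathcal A_\lambda v_\lambda=V_\lambda$. The map $s_{j,d}\mapsto S^{(1)}_{j,d}$ gives
$$\mathcal A_\lambda\cong\mathbb C[s_{j,d}:(j,d)\in\Delta]/(F_\alpha),$$
where $s_{j,d}$ is set to zero for $d\ge k_j$.

These statements do not depend on the choice of homogeneous generators $S_j$. Another choice changes the $s_{j,d}$ by an invertible weight-preserving substitution and preserves the condition that all $S_j(t)$ lie in $t^{-1}C[t^{-1}]$. The case of $\mathfrak{gl}_N$ follows from that of $\mathfrak{sl}_N$ by splitting off the centre.

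We also need the standard local Miura form, with coefficients in $C$.

**Lemma 1.** *A $C$-valued oper is $\lambda$-regular if and only if it equals $(S_j[\chi])$ for some $\chi\in\lambda/t+\mathfrak h^*\otimes C[[t]]$. If $C=\mathbb C[\varepsilon]$ and the oper reduces to $(S_j[\lambda/t])$ modulo $\varepsilon$, one can take $\chi\equiv\lambda/t$ modulo $\varepsilon$.*

*Proof.* If $\mathbf v$ is Cartan-valued, conjugation by $t^\lambda$ turns (3) into $\partial_t+\sum\check f_i-\chi$ with $\chi=\lambda/t-\mathbf v$. So it suffices to show that $\mathbf v$ can be made Cartan-valued.

The connection (3) has no pole, so it equals $g\partial_tg^{-1}$ for some $g\in{}^LG(C[[t]])$ with $g(0)=1$. Take the Gauss decomposition $g=\nu b$, with $\nu$ upper unipotent and $b$ in the opposite Borel subgroup. Conjugation by $\nu^{-1}$ preserves the shape (3). It produces $b\partial_tb^{-1}$, which has values in ${}^L\mathfrak b_-$. Hence the new $\mathbf v$ is Cartan-valued.

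In the second statement, the reduction of (3) modulo $\varepsilon$ is carried to the connection with $\mathbf v=0$ by an upper unipotent gauge transformation. This transformation has no pole, because neither connection has one. After applying it we have $\mathbf v\equiv0$. The construction above then gives $\nu\equiv1$ and $\chi\equiv\lambda/t$. ∎

## 4. From one site to many

Let $\sigma_{j,d}(K)$ denote $S^{(1)}_{j,d}$ in the case $n=1$. Put $\zeta_{ab}=(z_a-z_b)^{-1}$.

**Proposition 2.** *For each $a$, let $\mathcal M_a$ be a set of monomials in variables indexed by $\Delta$. Suppose the vectors $\mu(\sigma(f))v_{\lambda_a}$, $\mu\in\mathcal M_a$, form a basis of $V_{\lambda_a}$. Then the products $\prod_a\mu_a(S^{(a)})$ with $\mu_a\in\mathcal M_a$ span $\mathcal B$ for all $z$ and $K$. They form a basis when $K$ is regular.*

*Proof.* **Homogeneity.** At $u=z_a+t$ we have
$$x(u)=\frac{x^{(a)}}t+(K,x)+\sum_{b\ne a}\frac{\zeta_{ab}\,x^{(b)}}{1+\zeta_{ab}t}.$$
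This is homogeneous of degree one in $t^{-1},K,\zeta$. Hence $S^{(a)}_{j,d}$ is a homogeneous polynomial of degree $d$ in $(K,\zeta)$. Its value at $\zeta=0$ is $\sigma_{j,d}(K)^{(a)}$, so all its other terms have degree less than $d$ in $K$. It is equivariant in $K$, because $S_j$ is $\mathfrak g$-invariant.

**Triangularity on the Kostant slice.** Grade $M$ by $-\rho^\vee$, with $v=\bigotimes v_{\lambda_a}$ in degree zero. Call this grading depth, so that $f$ has depth one.

Let $K\in\Sigma=f+\mathfrak g^e$. All components of $K-f$ have depth at most zero. If $\Phi:\mathfrak g\to\operatorname{End}M$ is an equivariant homogeneous polynomial of degree $k$, polarization shows that $\Phi(f)$ has depth $k$ and that $\Phi(K)-\Phi(f)$ has only components of smaller depth. Therefore
$$S^{(a)}_{j,d}=\sigma_{j,d}(f)^{(a)}+(\text{terms of depth}<d),\tag{4}$$
and the first term has depth $d$.

Let $X_1,\dots,X_{\dim M}$ be the products in the statement. By (4) and the hypothesis, the vectors $X_iv$ are obtained from a fixed homogeneous basis of $M$ by a unitriangular matrix. Its entries, and those of its inverse, are polynomial in $K\in\Sigma$ and $\zeta$. In particular the $X_i$ are linearly independent.

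Let $Y$ be any monomial in the $S^{(a)}_{j,d}$. Then $Yv=\sum_i\gamma_i(K,\zeta)X_iv$ with polynomial coefficients $\gamma_i$. The operator $Y-\sum\gamma_iX_i$ kills $v$ and commutes with every $X_i$, so it kills a basis of $M$. Thus
$$Y=\sum_i\gamma_i(K,\zeta)X_i\qquad(K\in\Sigma).\tag{5}$$

**Extension to all $K$.** By Kostant [Ko], restriction $\mathbb C[\mathfrak g]^{\mathfrak g}\to\mathbb C[\Sigma]$ is an isomorphism, and every regular element is conjugate into $\Sigma$. Extend the $\gamma_i$ to invariant polynomials in $K$. Both sides of (5) are now equivariant polynomials. They agree for regular $K$, hence for all $K$. Linear independence for regular $K$ follows by conjugation. ∎

**Proof of Theorem A.** Take $\frac12\sum x_i[-1]^2$ as one of the generators $S_j$. Then $S^{(a)}_{j,1}=H_a$ and $\sigma_{j,1}(f)=f$. If $V_\lambda$ is principal, the vectors $f^iv_\lambda$ with $0\le i<\dim V_\lambda$ form a basis. Proposition 2 gives the direct statement. This part does not use (O1)–(O3).

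Suppose $V_\lambda$ is not principal, and take $n=1$, $K=\rho^\vee$. By (O3) and Proposition 2, $\dim\mathcal B=\dim V_\lambda$. The eigenvalues of $H_1=\rho^\vee$ are congruent modulo $\mathbb Z$, so any two irreducible $\mathfrak{sl}_2$-summands share an eigenvalue. Since $H_1$ is semisimple, $\dim\mathcal H<\dim V_\lambda$. ∎

## 5. The smallest sufficient sets

**Lemma 3.** *$W_d$ is the common kernel of the linear parts of those $F_\alpha$ that have weight $d$. In particular $\operatorname{codim}W_d\le c_d$.*

*Proof.* For $w\in\mathbb C^r$ consider the oper
$$S_j(t)=S_j[\lambda/t]+\varepsilon\,w_j\,t^{d-k_j}.\tag{6}$$
By (O1), it is $\lambda$-regular exactly when those linear parts vanish on $w$. By Lemma 1, it is $\lambda$-regular exactly when it equals $(S_j[\chi])$ for some $\chi=\lambda/t+\varepsilon\sum_{k\ge1}\xi_kt^{k-1}$. Comparing powers of $t$, this means $w\in\operatorname{im}L_d$. ∎

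**Proof of Theorem C.** If $\Gamma$ is sufficient, the case $n=1$, $K=f$ shows that the $\sigma_{j,d}(f)$ with $(j,d)\in\Gamma$ generate $\mathcal A_\lambda$.

Conversely, suppose they generate $\mathcal A_\lambda$. By (O3), some monomials in them, applied to $v_\lambda$, form a basis of $V_\lambda$. Proposition 2 then shows that $\Gamma$ is sufficient. The same argument with different weights at the sites proves part 2.

The algebra $\mathcal A_\lambda$ is positively graded, with maximal ideal $\mathfrak m$. By (O3) and Lemma 3,
$$(\mathfrak m/\mathfrak m^2)^*=\bigoplus_dT_d,$$
and $\sigma_{j,d}(f)$ restricts to the coordinate $w_j$ on $T_d$. Homogeneous elements of $\mathfrak m$ generate $\mathcal A_\lambda$ exactly when they span $\mathfrak m/\mathfrak m^2$. This proves part 1. ∎

**Proof of Theorem D.** Fix $d$. We show that the coordinates kept by the rule form a basis of $T_d^*$. We use the following observation.

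> $(\ast)$ Let $w\mapsto\pi_w$ be a linear map from $\mathbb C^s$ to polynomials, such that $\deg\pi_w=s-j$ when $w_j$ is the first nonzero coordinate. Vanishing of $\pi_w$ at $c$ distinct points defines a subspace of codimension $\min(c,s)$. On the part of it where $w_1=\dots=w_k=0$, the coordinates $w_{k+1},\dots,w_{s-c}$ form a basis of the dual space.

Indeed, that part has dimension $\max(0,s-k-c)$, and a polynomial of degree less than $c$ with $c$ roots is zero.

**Step 1: a polynomial attached to $w$.** Let $\mathcal D_0+\varepsilon\mathcal D_1$ be the universal operator of the oper (6). By homogeneity,
$$\mathcal D_1\,t^{\,y+(m-1)/2}=E_w(y)\,t^{\,y+d-(m+1)/2}$$
for a function $E_w$ depending linearly on $w$.

In type D we use (1) and take $y\notin\mathbb Z$, so that $\partial$ is invertible on $t^y\mathbb C[\varepsilon][t^{\pm1}]$. The derivation of (1) from the factorized form remains valid for operators on this space. The resulting $E_w$ is a rational function of $y$.

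In type A put $\pi_w=E_w$. It satisfies the hypothesis of $(\ast)$ with $s=r$.

In types B and C we have $\mathcal D_1^*=(-1)^m\mathcal D_1$. Hence $E_w(-y-d)=(-1)^mE_w(y)$. Also, the order of $\mathcal D_1$ has the parity of $m$, so it equals $m-2j$ when $w_j$ is the first nonzero coordinate. With $\eta=y(y+d)$ we can therefore write
$$E_w=\pi_w(\eta)\quad\text{(type B)},\qquad E_w=(2y+d)\,\pi_w(\eta)\quad\text{(type C)}.$$
Again $(\ast)$ applies with $s=r$.

In type D the same argument applies to $\mathcal D_+$. It gives a contribution $(2y+d)\pi_w(\eta)$, where $\pi_w$ depends on $w_1,\dots,w_{r-1}$ and satisfies the hypothesis of $(\ast)$ with $s=r-1$. Since $P[\lambda/t]=(-1)^rl_1\cdots l_r\,t^{-r}$, formula (1) gives
$$E_w=(2y+d)\pi_w(\eta)+l_1\cdots l_r\,w_r\Bigl(\frac1y+\frac1{y+d}\Bigr)=\frac{2y+d}{\eta}\,\tilde\pi_w(\eta),$$
where $\tilde\pi_w=\eta\,\pi_w+l_1\cdots l_r\,w_r$. If $l_r\ne0$, then $(\ast)$ applies to $\tilde\pi_w$ with $s=r$.

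**Step 2: zeros for $w\in W_d$.** Define a sequence $\beta_1,\dots,\beta_b$ as follows:

- in type A it is $(l_1,\dots,l_r)$;
- in types B and D it is $(l_1,\dots,l_r,-l_r,\dots,-l_1)$;
- in type C it is $(l_1,\dots,l_r,0,-l_r,\dots,-l_1)$.

In all four types $\rho_i=(m+1)/2-i$. So when $\mathcal D[\lambda/t]$ is applied to $t^{y+(m-1)/2}$, its $k$-th first-order factor contributes $y-\beta_k$. In type D, $\partial^{-1}$ contributes $1/y$.

Let $w=L_d(\xi)$. Varying one factor at a time shows that $E_w$ is a linear combination of the functions
$$\kappa_i(y)\prod_{k<i}(y+d-\beta_k)\prod_{k>i}(y-\beta_k),\qquad 1\le i\le b.\tag{7}$$
Here $\kappa_i=1$ in types A, B, C. In type D, $\kappa_i=1/y$ for $i\le r$ and $\kappa_i=1/(y+d)$ for $i>r$.

The positive coroots correspond to pairs $p<q$, with $\langle\lambda+\rho,\alpha^\vee\rangle=\beta_p-\beta_q$. In type A we take all pairs, in type B those with $p+q\le b+1$, and in types C and D those with $p+q\le b$.

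For each of the $c_d$ pairs with $\beta_p-\beta_q=d$, every function (7) vanishes at $y=\beta_q$. Indeed, the first product vanishes if $i>p$, and the second vanishes if $i<q$.

A pole of $\kappa_i$ can interfere only in type D, when $\beta_q=l_r=0$ and $i\le r$. In that case the two products together vanish to order at least two. One zero comes from $y-\beta_{r+1}$. The other comes from $y-\beta_r$ if $i<r$, and from $y+d-\beta_p$ if $i=r$.

Outside type A, at $y=\beta_q$ we have $2y+d=\beta_p+\beta_q\ge0$, with strict inequality in types C and D. So distinct values of $\beta_q$ give distinct values $\eta=\beta_p\beta_q$, and in types C and D the factor $2y+d$ may be cancelled.

**Step 3: the non-exceptional cases.** Here the $\beta_k$ are distinct. For $w\in W_d$, the polynomial $\pi_w$ (in type D, $\tilde\pi_w$) vanishes at $c_d$ distinct points that do not depend on $w$. By Lemma 3 and the codimension count in $(\ast)$, these conditions define $W_d$.

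In types A, B, C, and in type D with $d<r$, the indices $j$ with $k_j\le d$ form an initial segment. So $(\ast)$ gives the rule.

In type D with $d\ge r$, we have $w_r=0$ on $T_d$. The $c_d$ points are nonzero, so the conditions say that $\pi_w$ vanishes at them. Apply $(\ast)$ with $s=r-1$.

**Step 4: type D with $l_r=0$.** Now $E_w=(2y+d)\pi_w(\eta)$. The only pairs giving the same point are $(p,r)$ and $(p,r+1)$ with $l_p=d$. So for $w\in W_d$ the polynomial $\pi_w$ vanishes at $c_d-\delta$ distinct points. Each point is determined by its index $p<r$, so $c_d-\delta\le r-1$.

From $P[\chi]=(\partial-\chi_1)\cdots(\partial-\chi_{r-1})(-\chi_r)$ we get
$$L_d(\xi)_r=-\xi_r\prod_{k<r}(d-l_k).$$
Thus $w_r=0$ on $W_d$ if $\delta=1$. We have found $c_d$ independent conditions, and by Lemma 3 they define $W_d$. Applying $(\ast)$ to $w_1,\dots,w_{r-1}$ gives the exceptional rule. ∎

## 6. Proof of Theorem B

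### A local property of Wilson's operator

Fix $a$ and put $t=u-z_a$. Let $\mathcal E=\mathcal B[[t]]((\partial^{-1}))$ be the ring of pseudodifferential operators without a pole at $z_a$. It is stable under $*$, and its monic elements are invertible in it. In this subsection and the next, $\Psi_I$ means $\Psi_I(H)$.

**Lemma 4.** *Let $a\in I$ and $L=\partial-t^{-1}-H_a+t\,g(t)$ with $g\in\mathcal B[[t]]$. Then $\Psi_I^{-1}L\in\mathcal E$.*

*Proof.* Put $L_0=\partial-t^{-1}-H_a=t(\partial-H_a)t^{-1}$. Then $L_0^{-1}t=t(\partial-H_a)^{-1}\in\mathcal E$, so
$$t\,\mathcal E\subset L_0\,\mathcal E.\tag{8}$$
In particular $L\in L_0\mathcal E$.

Let $\mathbf 1$ be the column of ones. Since $[Q_I,Z_I]+1=\mathbf 1\mathbf 1^T$, we have
$$(u-Z_I)(x-Q_I)-1=(x-Q_I)(u-Z_I)-\mathbf 1\mathbf 1^T.$$
Taking determinants gives the pole expansion of Wilson's function (cf. [Wi]):
$$\psi_I(u,x)=1-\sum_{b\in I}\frac{\omega_b(x)}{u-z_b},\qquad \omega(x)=(x-Q_I)^{-1}\mathbf 1.$$
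The $a$-th row of $(x-Q_I)\omega=\mathbf 1$ reads
$$1-\sum_{b\ne a}\frac{\omega_b(x)}{z_a-z_b}=(x-H_a)\,\omega_a(x).$$
Hence, modulo $t\mathcal E$,
$$\Psi_I\equiv-t^{-1}\omega_a(\partial)+(\partial-H_a)\omega_a(\partial)=L_0\,\omega_a(\partial).$$
By (8), $\Psi_I=L_0U$ with $U\in\mathcal E$. The operator $U$ is monic, so $\Psi_I^{-1}L=U^{-1}L_0^{-1}L\in\mathcal E$. ∎

### Part 1: the formula

Put $X=\Psi_I^{-1}\,\mathcal D\,(\Psi_J^*)^{-1}$. Its coefficients are $\mathcal B$-valued rational functions of $u$, regular at infinity and away from the $z_a$. We show that they are also regular at each $z_a$.

By (O2) and Lemma 1, the expansion of $S(u)$ at $z_a$ equals $S[\chi]$ for all $S\in\mathfrak z$, where
$$\chi=\lambda_a/t+\chi^{(0)}+O(t)$$
has coefficients in $\mathcal B$. For $S=\frac12\sum x_i[-1]^2$ we have $S[\chi]=\frac12(\chi,\chi)-(\rho,\chi')$. Taking residues gives
$$H_a=(\lambda_a,\chi^{(0)}).\tag{9}$$

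The highest weight of $V$ is $(1,0,\dots,0)$. In type A, that of $V^*$ is $(0,\dots,0,-1)$. So (9) and the table in §1 give a factorization $\mathcal D=L\,Y\,L'$ with $Y\in\mathcal E$, where:

- if $a\in I$, then $L=\partial-t^{-1}-H_a+O(t)$ is the first factor of $\mathcal D[\chi]$, and otherwise $L=1$;
- if $a\in J$, then $L'=\partial+t^{-1}+H_a+O(t)$ is the last factor, and otherwise $L'=1$.

We have $\Psi_I^{-1}L\in\mathcal E$. For $a\in I$ this is Lemma 4, and for $a\notin I$ the operator $\Psi_I$ is a monic element of $\mathcal E$. The same argument applied to $J$ and $-L'^*$, followed by taking adjoints, gives $L'(\Psi_J^*)^{-1}\in\mathcal E$. Hence $X\in\mathcal E$.

The coefficients of $X$ have no poles on $\mathbb P^1$, so they are constant. Evaluation at $u=\infty$ is multiplicative and sends $\Psi_I$ and $\Psi_J^*$ to $1$. Thus $X=\mathcal D|_{u=\infty}$.

The coefficients of $\mathcal D|_{u=\infty}$ are invariant polynomials in $K$. For $K\in\mathfrak h$ this operator is $\mathcal D[\chi]$ with constant $\chi=K$, which is $R(\partial)$. So $X=R(\partial)$ for all $K$, and (2) follows. ∎

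### Part 2: the relations

By (2), the map $h_a\mapsto H_a$ induces a surjection $\mathbb C[h]/\mathcal I\to\mathcal B$. We claim that for each $a$ the ideal $\mathcal I$ contains $h_a^N$ plus terms of lower total degree in $h$.

Expand $\Psi_I(h)R(\partial)\Psi_J(h)^*$ at $u=z_a+t$. It is homogeneous of degree $m$ if $\partial$, $t^{-1}$, $h_b$, $K$ and $\zeta_{bc}$ all have degree one. So the coefficient of $t^{-j}\partial^{-k}$ is a polynomial of degree $m+k-j$ in $(h,K,\zeta)$. Its part of that degree in $h$ is obtained by putting $K=0$ and $\zeta=0$.

After this substitution the product becomes
$$\bigl(1-t^{-1}(\partial-h_a)^{-1}\bigr)\;\partial^m\;\bigl(1+(\partial+h_a)^{-1}t^{-1}\bigr).$$
The first bracket is omitted if $a\notin I$, and the last if $a\notin J$. Expanding gives:

- in type A, where $m=N$, the coefficient of $t^{-1}\partial^{-1}$ is $\pm h_a^N$;
- in type B, where $m=N-1$ is even, the coefficient of $t^{-1}\partial^{-2}$ is $-2h_a^N$;
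- in type C, where $m=N+1$ is odd, the coefficient of $t^{-2}\partial^{-1}$ is $-h_a^N$.

This proves the claim, so $\dim\mathbb C[h]/\mathcal I\le N^n$. For regular $K$, Theorem A gives $\dim\mathcal B=N^n$. The surjection is then an isomorphism, and the joint spectrum is the zero set of $\mathcal I$.

The characteristic polynomial of any linear combination of the $H_a$ is an invariant polynomial in $K$. So the joint spectrum depends only on the invariants of $K$, as does $\mathcal I$. Every $K$ has the same invariants as some regular element. The description of the spectrum therefore holds for all $K$. ∎

### Part 3: type D

By (2), all coefficients of $\mathcal D$ take values in $\mathcal H$. So $\mathcal B=\mathcal H$ if and only if $P(u)$ takes values in $\mathcal H$.

We have $P\partial^{-1}P=\sum_{k\ge0}(-1)^kP\,P^{(k)}\partial^{-k-1}$. By (1), all $P(u)P^{(k)}(u)$ lie in $\mathcal H$. Taylor's formula and rationality give $P(u)P(u')\in\mathcal H$ for all $u,u'$ away from the poles, including $u'=\infty$. The scalar $P(\infty)$ satisfies $P(\infty)^2=\pm\det K$. Hence $\mathcal B=\mathcal H$ if $K$ is invertible.

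Now let $K$ be semisimple and singular. The form is nondegenerate on $\ker K$, so some reflection $\tau\in O(V)$ commutes with $K$. Then $\tau^{\otimes n}$ commutes with every $H_a$ and anticommutes with the Pfaffian $P(u)$. Therefore $\mathcal B=\mathcal H$ if and only if $P(u)=0$.

Choose an orthonormal basis of $V$ and put $F_{ij}=E_{ij}-E_{ji}$. Then $P(u)$ is a nonzero multiple of $\operatorname{Pf}(F_{ij}(u))$. For disjoint index pairs we have $F_{ij}F_{kl}=0$ on $V$. So the Pfaffian expands in the operators
$$F^{(a_1)}_{i_1j_1}\cdots F^{(a_k)}_{i_kj_k},\qquad a_1<\dots<a_k,\quad 0\le k\le\min(n,r),$$
with disjoint pairs $i_s<j_s$. These operators are linearly independent.

The coefficient of each one is $\pm\prod_s(u-z_{a_s})^{-1}$ times the principal sub-Pfaffian of $K$ on the remaining $2r-2k$ indices. A nonzero principal sub-Pfaffian of that size exists exactly when $2r-2k\le\operatorname{rank}K$. Thus $P(u)\neq0$ if and only if $\dim\ker K\le2n$. ∎
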